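\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
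\newcommand{\Yo}{Y^{\circ}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On normality of regular Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig varieties are subvarieties of the flag variety indexed by an element $w$ of the Weyl group and an element $x$ of the group. They are normal when $x$ is regular semisimple, but this can fail for other regular elements. In this paper, we classify the normal Lusztig varieties of regular elements over $\C$, for every $w$ and in every Lie type. The answer compares two subsets of the Dynkin diagram, one read from $w$ and the other from $x$. As an application, we determine when the closure of a Bruhat cell of full support has normal intersection with the unipotent variety, or with any other Steinberg fiber.
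\end{abstract}

\maketitle

\section{Introduction}

Lusztig varieties are closed subvarieties of the flag variety which underlie the construction of character sheaves \cite{Lus85}. Let $G$ be a connected complex reductive group with Borel subgroup $B$ and Weyl group $W$. For $w\in W$ and $x\in G$, the Lusztig variety is
\[
Y_w(x)=\{gB\in G/B\mid g^{-1}xg\in\overline{BwB}\}.
\]
When $G=\GL_n(\C)$ and $w$ avoids the pattern $312$, it is a Hessenberg variety, and every Hessenberg variety of type $A$ arises in this way (see \cite{AN24}).

We study the case in which $x$ is regular, meaning that its centralizer has the smallest possible dimension. Kim studied the homology classes and irreducibility of these varieties for regular semisimple and regular unipotent $x$ \cite{Kim20}, and He and La studied irreducibility for arbitrary regular $x$ \cite{HL25}. Our subject is their normality.

For regular semisimple $x$, the singularities of $Y_w(x)$ are those of a Schubert variety, and $Y_w(x)$ is always normal; see Brosnan, Hong and Lee \cite{BHL25}. For other regular elements, new singularities appear. Kostant showed that the Peterson variety of $\GL_n(\C)$ is not normal for $n\ge4$ \cite{Kos96}, and Insko and Yong found its singular locus \cite{IY12}. Abe and Insko classified the normal regular nilpotent Hessenberg varieties of type $A$ \cite{AI22}, which settles the case where $x\in\GL_n(\C)$ is regular unipotent and $w$ avoids $312$. On the Lie algebra side, Insko, Precup and Woo determined the singular Weyl flags of regular Hessenberg varieties for the minimal indecomposable Hessenberg space in all types \cite{IPW24}. Outside the Hessenberg setting, Kim exhibited a non-normal example with $x$ regular unipotent and $w=s_2s_1s_3s_2$ \cite[Section~5]{Kim20}. To our knowledge, no general criterion was known, even for regular unipotent elements of $\GL_n(\C)$.

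Here we decide the normality of $Y_w(x)$ for all $G$, all $w$ and all regular $x$. As in \cite{IY12,AI22}, Serre's criterion reduces the problem to computing the rank of a Jacobian along divisors. Those papers take the divisors from an affine paving. We find them instead by the reduction method of Deligne and Lusztig \cite{DL76}, and we control the outcome of that reduction by an invariant of cyclic words.

\subsection{Preview of the main results}\label{subsec:preview}

Assume that the root system $\Phi$ of $G$ is irreducible. We identify the set $S$ of simple reflections with the set of nodes of the Dynkin diagram, numbered as in \cite{Bou68}. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. An element $w\in W$ has \textbf{full support} if it lies in no $W_J$ with $J\ne S$. The general case reduces to this one (Remark~\ref{rem:support}).

An \textbf{arm} starting at $s\in S$ is a sequence $s=t_1,t_2,\ldots,t_k$ of $k\ge1$ distinct nodes such that, for each $i<k$, the node $t_i$ is joined to $t_{i+1}$ by a simple edge and has no neighbors other than $t_{i-1}$ and $t_{i+1}$. Thus every node is an arm of length one, and longer arms start at an end of the diagram.

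\begin{definition}\label{def:weak}
Let $w\in W$ have full support. A node $s$ is a \textbf{weak node} of $w$ if at least one of the following holds:
\begin{itemize}
\item[(a)] $w$ covers an element of $W_{S\setminus\{s\}}$ in the Bruhat order;
\item[(b)] $sws\in W_{S\setminus\{s\}}$;
\item[(c)] $w\in W_JW_{S\setminus J}W_J\cup W_{S\setminus J}W_JW_{S\setminus J}$ for some arm $J$ of length at least two starting at $s$.
\end{itemize}
\end{definition}

Let $x=x_sx_u$ be the Jordan decomposition of $x$, and let $\Phi_x\subseteq\Phi$ be the root system of the centralizer of $x_s$. It is well defined up to the action of $W$. We write $\varpi_s^\vee$ for the fundamental coweight of the node $s$, and we regard $C_2$ as $B_2$ and $D_3$ as $A_3$.

\begin{definition}\label{def:admissible}
A coweight $\mu$ is \textbf{$x$-admissible} if either
\begin{itemize}
\item[(i)] $\mu$ vanishes on $\Phi_x$, or
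\item[(ii)] $\mu$ vanishes on all irreducible components of $\Phi_x$ except one, this component $\Psi$ has type $A_m$ or $B_m$, and an automorphism of $\Psi$ takes the restriction of $\mu$ to the first fundamental coweight of $\Psi$.
\end{itemize}
A node $s$ is \textbf{$x$-admissible} if every $\mu\in W\varpi_s^\vee$ is $x$-admissible.
\end{definition}

Our varieties carry their natural scheme structures and may be reducible. Normal means that all local rings are normal.

\begin{theorem}\label{thm:main}
Let $x\in G$ be regular, and let $w\in W$ have full support. Then $Y_w(x)$ is reduced and Cohen--Macaulay, and it is normal if and only if every weak node of $w$ is $x$-admissible.
\end{theorem}

The same method classifies the normal open cells, and more generally the normal varieties attached to positive braids (Theorem~\ref{thm:cells}). If $x$ is semisimple, then $\Phi_x=\emptyset$ and all nodes are admissible. If $x$ is unipotent, then $\Phi_x=\Phi$, and Theorem~\ref{thm:main} reads as follows.

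\begin{corollary}\label{cor:unipotent}
Let $u$ be regular unipotent, and let $w$ have full support. In type $A_n$, the variety $Y_w(u)$ is normal if and only if $w$ has no weak nodes other than $s_1$ and $s_n$. In type $B_n$ $(n\ge2)$, it is normal if and only if $w$ has no weak node other than $s_1$. In all other types, it is normal if and only if $w$ has no weak node.
\end{corollary}

For the general linear group, the criterion can be stated in terms of Jordan blocks.

\begin{corollary}\label{cor:GL}
Let $x\in\GL_n(\C)$ be regular, and let $w\in\fS_n$ have full support. Then $Y_w(x)$ fails to be normal if and only if both of the following hold:
\begin{itemize}
\item[$(1)$] $x$ has a Jordan block of size at least $4$, or two Jordan blocks of size at least $2$;
\item[$(2)$] for some $2\le i\le n-2$, the subgroup $\fS_i\times\fS_{n-i}$ contains $s_iws_i$ or a permutation covered by $w$.
\end{itemize}
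\end{corollary}

\begin{example}
There are thirteen permutations of full support in $\fS_4$. For regular unipotent $u$, exactly five of them give a non-normal $Y_w(u)$, namely
\[
2341,\quad 2413,\quad 3142,\quad 4123,\quad 3412.
\]
The first four cover $s_1s_3$, and the first one gives the Peterson variety. The last one is $s_2(s_1s_3)s_2$, the element in Kim's example.
\end{example}

\begin{example}
Let $G=\Symp_4(\C)$ with symplectic form $\omega$, and let $w=s_1s_2s_1$, where $s_1$ corresponds to the long simple root. The only weak node is $s_1$. The variety $Y_w(x)$ is a $\mathbb P^1$-bundle over the quadric $\omega(v,xv)=0$ in $\mathbb P^3$. If $x$ is regular unipotent, then $s_1$ is admissible, and the quadric is a normal cone. If $x$ has Jordan blocks of size two for the eigenvalues $1$ and $-1$, then $\varpi_1^\vee$ is nonzero on both components of $\Phi_x=A_1\times A_1$, and the quadric is a pair of planes. So normality for the regular unipotent class does not imply normality for all regular classes.
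\end{example}

\begin{example}
In type $D_6$, let $J=\{s_1,s_2,s_3\}$, and let $w$ be the product of the longest elements of $W_J$ and $W_{S\setminus J}$. Then $s_1$ is weak by (c), so $Y_w(u)$ is not normal for regular unipotent $u$.
\end{example}

Steinberg proved that, in a simply connected semisimple group, the closure of a regular conjugacy class is normal \cite{Ste65}. These closures are called \textbf{Steinberg fibers}, and the unipotent variety is one of them. Our second theorem says when normality survives intersection with the closure of a Bruhat cell.

\begin{theorem}\label{thm:Steinberg}
Let $G$ be simple and simply connected, let $F$ be the closure of the conjugacy class of a regular element $x$, and let $w$ have full support. Then the scheme $F\cap\overline{BwB}$ is reduced and Cohen--Macaulay, and it is normal if and only if every weak node of $w$ is $x$-admissible.
\end{theorem}

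\section{Background on regular Lusztig varieties}\label{sec:background}

In this section and the next, the root system of $G$ may be reducible, because we will apply the results to Levi subgroups. Let $\cB$ be the variety of Borel subgroups of $G$, let $N=\dim\cB$, and let $r$ be the rank of $G$. We write ${}^gB=gBg^{-1}$. For a parabolic subgroup $P$ with Lie algebra $\fp$, let $\fn_P$ be the Lie algebra of its unipotent radical. A nondegenerate invariant form on $\fg$ identifies $(\fg/\fp)^*$ with $\fn_P$.

\subsection{Words and galleries}

Let $\cO_w\subseteq\cB\times\cB$ be the $G$-orbit indexed by $w\in W$. Its closure is a locally trivial bundle over $\cB$ whose fiber is a Schubert variety. Hence $\overline{\cO}_w$ is normal and Cohen--Macaulay of dimension $N+\ell(w)$ \cite[Chapter~3]{BK05}. The \textbf{Lusztig cell} $\Yo_w(x)$ and the \textbf{Lusztig variety} $Y_w(x)$ are the scheme-theoretic intersections of $\cO_w$ and $\overline{\cO}_w$ with the graph of the map $B\mapsto{}^xB$.

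A \textbf{word} is a sequence $\ba=(a_1,\ldots,a_\ell)$ of elements of $S$. It has full support if every element of $S$ occurs in it. Let $Z_\ba$ be the variety of \textbf{galleries} $B_\bullet=(B_0,\ldots,B_\ell)$ in which $B_{j-1}$ and $B_j$ lie in a common minimal parabolic subgroup $P_j$ of type $a_j$ for each $j$. It is smooth and irreducible of dimension $N+\ell$. Let $Z^\circ_\ba$ be the open subset where $B_{j-1}\ne B_j$ for all $j$. The equation $B_\ell={}^xB_0$ defines closed subschemes
\[
Y_\ba(x)\subseteq Z_\ba,\qquad \Yo_\ba(x)\subseteq Z^\circ_\ba .
\]
If $\ba$ is a reduced word for $w$, then $B_\bullet\mapsto(B_0,B_\ell)$ is the Bott--Samelson resolution $Z_\ba\to\overline{\cO}_w$. It restricts to an isomorphism $Z^\circ_\ba\cong\cO_w$, so that $\Yo_\ba(x)\cong\Yo_w(x)$.

Two words are \textbf{equivalent} if they are related by braid moves (including commutations) and rotations $(a_1,a_2,\ldots,a_\ell)\mapsto(a_2,\ldots,a_\ell,a_1)$. Equivalent words have the same length and the same set of letters, and their products are conjugate. They also give isomorphic schemes $\Yo_\ba(x)$. For a braid move, this follows from the previous paragraph applied to the two sides of the braid relation. For a rotation, the isomorphism is
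\begin{equation}\label{eq:rotation}
(B_0,\ldots,B_\ell)\longmapsto(B_1,\ldots,B_\ell,{}^xB_1),
\end{equation}
and this formula also gives an isomorphism of the schemes $Y_\ba(x)$.

\subsection{Regular elements}

We recall the following from \cite[Theorem~1.1 and Section~3]{Ste65}. An element $x$ is regular, that is, $\dim Z_G(x)=r$, if and only if it lies in finitely many Borel subgroups. This holds if and only if $x_u$ is regular in $M\coloneqq Z_G(x_s)^\circ$, and then $x_u$ lies in a unique Borel subgroup $B_M$ of $M$.

From now on $x$ is regular. Put $e=\log x_u$ and
\[
\fz\coloneqq\{y\in\fg\mid\Ad(x)y=y\}=\{y\in\fm\mid[e,y]=0\},
\]
where $\fm$ is the Lie algebra of $M$. The connected group $Z_G(x)^\circ$ fixes each of the finitely many Borel subgroups containing $x$. Therefore
\begin{equation}\label{eq:z in b}
\fz\subseteq\fb\quad\text{for every Borel subgroup $B$ containing $x$.}
\end{equation}

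\subsection{Elements of minimal length}

An element of $W$ is \textbf{elliptic} if none of its conjugates lies in a subgroup $W_J$ with $J\ne S$. We use two known results.

\begin{theorem}[{\cite[Theorem~3.2.9 and Proposition~3.1.12]{GP00}}]\label{thm:GP}
Every $w\in W$ can be taken to an element of minimal length in its conjugacy class by steps $v\mapsto svs$ with $s\in S$ and $\ell(svs)\le\ell(v)$. An element of full support which has minimal length in its class is elliptic.
\end{theorem}

\begin{theorem}[{\cite[Theorem~0.3(b)]{Lus11}}]\label{thm:Lusztig}
Let $G$ be semisimple, and let $w$ be elliptic and of minimal length in its class. If $(B,{}^gB)\in\cO_w$, then $Z_G(g)\cap B$ is finite.
\end{theorem}

We need the first of these in the following form.

\begin{lemma}\label{lem:dichotomy}
A word of full support is equivalent either to a word beginning with two equal letters, or to a reduced word for an elliptic element of minimal length in its class.
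\end{lemma}

\begin{proof}
Suppose that the first alternative fails. By Tits' solution of the word problem, all words in the equivalence class are reduced. Let $v$ be the product of one of them, and suppose that $sv s\ne v$ and $\ell(svs)\le\ell(v)$. Then $sv<v$ or $vs<v$, so some reduced word for $v$ begins or ends with $s$. This word is in the equivalence class, and rotating it gives a word for $svs$. Now apply Theorem~\ref{thm:GP}.
\end{proof}

\section{Local descriptions of $Y_\ba(x)$}\label{sec:local}

\subsection{Dimension and components}

We first stratify galleries by their position relative to a fixed Borel subgroup, as Deodhar did in \cite{Deo85}.

\begin{proposition}\label{prop:dimension}
Let $\ba$ be a word of length $\ell$. Let $B$ be a Borel subgroup containing $x$, with unipotent radical $U$, and put
\[
E=\{(g,B_\bullet)\mid g\in xU,\ B_\bullet\in\Yo_\ba(g)\}.
\]
\begin{itemize}
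\item[$(1)$] The scheme $Y_\ba(x)$ is a nonempty local complete intersection of pure dimension $\ell$, and $\Yo_\ba(x)$ is dense in it.
\item[$(2)$] If $\ba$ has full support, then $B_0$ is opposite to $B$ on a dense open subset of $\Yo_\ba(x)$, and $Z_B(x)$ permutes the irreducible components of $\Yo_\ba(x)$ transitively.
\item[$(3)$] We have $\dim E\le N+\ell$. If $\ba$ has full support, then the subset of $E$ where $g$ is not regular has dimension less than $N+\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\bv=(v_0,\ldots,v_\ell)\in W^{\ell+1}$, let $\Gamma_\bv\subseteq Z^\circ_\ba$ and $E_\bv\subseteq E$ be the subsets where $(B,B_j)\in\cO_{v_j}$ for all $j$. Suppose that $E_\bv\neq\emptyset$. Then $v_\ell=v_0$, since $xU\subseteq B$.

Given $B_{j-1}$, the choices of $B_j$ form an affine line. If $v_{j-1}a_j>v_{j-1}$, all of them have position $v_{j-1}a_j$. Otherwise exactly one has position $v_{j-1}a_j$, and the others have position $v_{j-1}$. Hence
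\[
\dim\Gamma_\bv=\ell(v_0)+\ell-d(\bv),\qquad d(\bv)\coloneqq|\{j\mid v_j<v_{j-1}\}|.
\]
The group $U$ is transitive on each Schubert cell, so the fibers of $E_\bv\to\Gamma_\bv$ have dimension $N-\ell(v_0)$. Thus
\begin{equation}\label{eq:dim E}
\dim E_\bv=N+\ell-d(\bv).
\end{equation}

The $B$-conjugacy class $C$ of $x$ lies in $xU$ and has dimension at least $\dim B-r=N$. So it is open in $xU$. The map $E_\bv\to xU$ is $B$-equivariant, and hence its fiber over $x$ has dimension at most $\ell-d(\bv)$. It follows that $\dim\Yo_\ba(x)\le\ell$. The same bound for the proper subwords of $\ba$ shows that $Y_\ba(x)\setminus\Yo_\ba(x)$ has dimension less than $\ell$. On the other hand, $Y_\ba(x)$ contains $(B,\ldots,B)$, and it is locally defined by $N$ equations in $Z_\ba$. This proves (1).

Suppose that $\ba$ has full support. If $d(\bv)=0$, then $\bv$ is constant because $v_\ell=v_0$, and so $v_0a_j<v_0$ for all $j$. Hence $v_0$ is the longest element of $W$. Denote the corresponding stratum by $E'$. Since $U$ is simply transitive on the big cell, $E'$ is isomorphic to an open subset of $Z_\ba$, so it is irreducible. By (1) and the bound on fibers, the fiber $Y'$ of $E'$ over $x$ is open and dense in $\Yo_\ba(x)$. The part of $E'$ over $C$ is therefore a nonempty open subset, and it is isomorphic to $B\times^{Z_B(x)}Y'$. Its irreducibility proves (2). Together with \eqref{eq:dim E}, its density in $E'$ proves (3).
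\end{proof}

If $B_0$ is opposite to $B$, then $\fb\cap\fn_{B_0}=0$. Thus \eqref{eq:z in b} gives the following.

\begin{corollary}\label{cor:generic}
If $\ba$ has full support, then $\fz\cap\fn_{B_0}=0$ on a dense open subset of $\Yo_\ba(x)$.
\end{corollary}

\subsection{Jacobian criterion for $Y_\ba(x)$}

\begin{proposition}\label{prop:Jacobian}
Let $\ba$ be a word of length $\ell\ge1$. A gallery $B_\bullet\in Y_\ba(x)$ is a nonsingular point of $Y_\ba(x)$ if and only if
\[
\fz\cap\fn_{P_1}\cap\cdots\cap\fn_{P_\ell}=0.
\]
\end{proposition}

\begin{proof}
A tangent vector to $Z_\ba$ is a sequence $\xi_j\in\fg/\fb_j$ $(0\le j\le\ell)$ with $\xi_{j-1}\equiv\xi_j$ modulo $\fp_j$. It is tangent to $Y_\ba(x)$ when $\xi_0=\Ad(x)^{-1}\xi_\ell$. After eliminating $\xi_0$, the tangent space of $Y_\ba(x)$ is the kernel of
\[
\mathbf J\colon\bigoplus_{j=1}^\ell\fg/\fb_j\longrightarrow\bigoplus_{j=1}^\ell\fg/\fp_j,\qquad(\xi_j)\longmapsto(\xi_j-\xi_{j-1}).
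\]
The dimensions of the source and target differ by $\ell$. By Proposition~\ref{prop:dimension}(1), the point is nonsingular exactly when $\mathbf J$ is surjective. The transpose of $\mathbf J$ sends $(y_j)\in\bigoplus_j\fn_{P_j}$ to
\[
\bigl(y_1-y_2,\ \ldots,\ y_{\ell-1}-y_\ell,\ y_\ell-\Ad(x)y_1\bigr).
\]
Its kernel consists of the constant sequences with value in $\fz\cap\bigcap_j\fn_{P_j}$.
\end{proof}

Note that $\fn_{P_j}=\fn_{B_{j-1}}\cap\fn_{B_j}$ whenever $B_{j-1}\ne B_j$.

\begin{corollary}\label{cor:smooth}
If $\ba$ has full support, then $\Yo_\ba(x)$ is nonsingular on a dense open subset. If $w$ is elliptic and of minimal length in its class, then $\Yo_w(x)$ is nonsingular.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:Jacobian}, a point is nonsingular if $\fz\cap\fn_{B_0}=0$. The first claim follows from Corollary~\ref{cor:generic}, and the second from Theorem~\ref{thm:Lusztig} applied to the adjoint group of $G$.
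\end{proof}

\section{Computing the Jacobian along divisors}\label{sec:divisors}

In the rest of the paper, $\Phi$ is irreducible. Let $s\in S$, and let $\bb$ be a word such that $(s,\bb)$ has full support. For $B_\bullet\in\Yo_\bb(x)$, let $Q$ be the minimal parabolic subgroup of type $s$ containing $B_0$, and put
\begin{equation}\label{eq:K}
K_s(B_\bullet)\coloneqq\fz\cap\fn_Q\cap\bigcap_j\fn_{B_j}.
\end{equation}
On each divisor that we meet in Section~\ref{sec:normality}, the space in Proposition~\ref{prop:Jacobian} has this form. This section is devoted to the following result.

\begin{proposition}\label{prop:divisor}
The space $K_s(B_\bullet)$ vanishes on a dense open subset of $\Yo_\bb(x)$ if and only if $s$ occurs in $\bb$ or $s$ is $x$-admissible.
\end{proposition}

If $s$ occurs in $\bb$, this follows from Corollary~\ref{cor:generic}. So we assume for the rest of the section that the set of letters of $\bb$ is $S\setminus\{s\}$.

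\subsection{Reduction to a maximal parabolic subgroup}\label{subsec:parabolic}

All members of a gallery $B_\bullet\in\Yo_\bb(x)$ lie in one parabolic subgroup $P$ of type $S\setminus\{s\}$. It is normalized by $x$, so it contains $x$. Only finitely many such $P$ contain $x$. The image $\bar x$ of $x$ in the Levi quotient $L$ of $P$ lies in finitely many Borel subgroups, so it is regular. Thus $\Yo_\bb(x)$ is a disjoint union of open subsets $Y_P$, and the underlying space of $Y_P$ is that of the variety $\Yo_\bb(\bar x)$ for $L$. Each $Y_P$ is nonempty by Proposition~\ref{prop:dimension}.

Put $\fz_P=\fz\cap\fn_P$. Since $\fn_P\subseteq\fn_{B_j}$ for all $j$, we have
\begin{equation}\label{eq:K contains}
K_s(B_\bullet)\supseteq\fz_P\cap\fn_Q\qquad(B_\bullet\in Y_P).
\end{equation}
The word $\bb$ has full support for $L$. By Corollary~\ref{cor:generic} for $L$, the space $\fz\cap\fn_{B_0}$ has zero image in $\fp/\fn_P$ for general $B_\bullet$. Hence \emph{equality holds in \eqref{eq:K contains} on a dense open subset of $Y_P$.}

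The $L$-module $V=\fn_P/[\fn_P,\fn_P]$ is irreducible, and its lowest weight is the simple root $\alpha_s$. The space $\fn_P\cap\fn_Q$ is obtained from $\fn_P$ by omitting the root space of $\alpha_s$, for a maximal torus of $B_0$. So it is a hyperplane in $\fn_P$ containing $[\fn_P,\fn_P]$, and its image in $V$ is the unique $B_0$-stable hyperplane $\fn_{B_0}V$.

Next we list the subgroups $P$. Choose a maximal torus $T\subseteq B_M$ for which $e$ is a sum of simple root vectors of $M$. Let $\Phi_x^+$ be the set of roots of $B_M$. We have $x\in B_M$. Conversely, a Borel subgroup containing $x$ meets $M$ in a Borel subgroup containing $x_u$, so it contains $B_M$. Therefore the subgroups $P$ correspond to those $\mu\in W\varpi_s^\vee$ which are nonnegative on $\Phi_x^+$, with
\[
\fn_P=\bigoplus_{\langle\alpha,\mu\rangle\ge1}\fg_\alpha,\qquad[\fn_P,\fn_P]=\bigoplus_{\langle\alpha,\mu\rangle\ge2}\fg_\alpha .
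\]
Every element of $W\varpi_s^\vee$ is conjugate to such a $\mu$ under the Weyl group of $M$, and this conjugation preserves admissibility.

\begin{lemma}\label{lem:zP}
Let $P$ correspond to $\mu$.
\begin{itemize}
\item[$(1)$] If $\mu$ is not $x$-admissible, then $\fz_P\cap\fn_Q\ne0$ at every point of $Y_P$.
\item[$(2)$] If $\mu$ is $x$-admissible, then either $\fz_P=0$, or $\fz_P=\fg_\theta$, where $\theta$ is the highest root of a component of $\Phi_x$ and $\langle\theta,\mu\rangle=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $\fz_P$ is the kernel of $\ad e$ on $\fm\cap\fn_P$. If $\mu$ vanishes on $\Phi_x$, it is zero. If $\mu$ is nonzero on a component $\Psi$ with highest root $\theta$, then $\fg_\theta\subseteq\fz_P$. If there are two such components, then $\dim\fz_P\ge2$, and $\fz_P$ meets every hyperplane of $\fn_P$ nontrivially. If $\langle\theta,\mu\rangle\ge2$, then $\fg_\theta\subseteq[\fn_P,\fn_P]\subseteq\fn_Q$. In both of these cases $\mu$ is not admissible.

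It remains to consider the case where $\Psi$ is unique and $\langle\theta,\mu\rangle=1$. Then $\mu$ restricts to a minuscule coweight $\varpi_i^\vee$ of $\Psi$. Let $h$ be the Coxeter number of $\Psi$. The roots of $\fm\cap\fn_P$ have heights between $1$ and $h-1$ in $\Psi$, so every Jordan block of $\ad e$ on this space has size at most $h-1$. The possibilities are as follows.
\[
\begin{array}{c|c|c|c}
\Psi&i&\dim(\fm\cap\fn_P)&h-1\\ \hline
A_m&1,\ldots,m&i(m+1-i)&m\\
B_m\ (m\ge2)&1&2m-1&2m-1\\
C_m\ (m\ge3)&m&m(m+1)/2&2m-1\\
D_m\ (m\ge4)&1&2m-2&2m-3\\
D_m\ (m\ge4)&m-1,\ m&m(m-1)/2&2m-3\\
E_6&1,\ 6&16&11\\
E_7&7&27&17
\end{array}
\]
If $\mu$ is not admissible, then $\dim(\fm\cap\fn_P)>h-1$, so $\dim\fz_P\ge2$ and we conclude as before. If $\mu$ is admissible, then $\fm\cap\fn_P$ is the standard representation of $\mathfrak{sl}_m$ or $\mathfrak{so}_{2m-1}$, or its dual. On it, $e$ acts through a regular nilpotent element of that Lie algebra, hence with a single Jordan block. So $\fz_P=\fg_\theta$.
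\end{proof}

\subsection{A nonvanishing lemma}

\begin{lemma}\label{lem:nonvanishing}
Suppose that $\fz_P=\fg_\theta$ as in Lemma~$\ref{lem:zP}(2)$, and let $y\in V$ span the image of $\fg_\theta$. Then $y\notin\fn_{B_0}V$ on a dense open subset of $Y_P$.
\end{lemma}

\begin{proof}
Identify $L$ with the Levi subgroup of $P$ containing $T$, and regard the $B_j$ as Borel subgroups of $L$. The group $R=B_M\cap L$ is a Borel subgroup of $M\cap L$. It contains $\bar x$ and stabilizes the line $\C y$. We call a vector $v$ in an irreducible module $V'$ of a finite cover of $L$ \emph{visible} if $v\notin\fn_{B_0}V'$ on a dense open subset of $Y_P$. We must show that $y$ is visible.

An extremal weight vector $v$ spanning an $R$-stable line is visible. Indeed, the stabilizer of the line is a parabolic subgroup containing $\bar x$, so it contains a Borel subgroup $B'$ with $\bar x\in B'$. By Proposition~\ref{prop:dimension}(2), a general $B_0$ is opposite to $B'$, and then $v$ is a lowest weight vector for $B_0$.

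A weight of $V$ has length at most that of $\alpha_s$, with equality only if it is extremal. So we may assume that $\alpha_s$ is long and $\theta$ is short. The cases are the following.
\[
\begin{array}{c|c|c|c}
\Phi&s&\text{type of }L&V\\ \hline
B_n&s_i\ (i<n)&A_{i-1}\times B_{n-i}&\C^i\otimes\C^{2(n-i)+1}\\
C_n&s_n&A_{n-1}&\Sym^2\C^n\\
F_4&s_1&C_3&\Lambda^3_0\C^6\\
F_4&s_2&A_1\times A_2&\C^2\otimes\Sym^2\C^3\\
G_2&s_2&A_1&\Sym^3\C^2
\end{array}
\]
Here $\Lambda^3_0$ is the primitive part of $\Lambda^3$. The vector $y$ is a product of weight vectors from the tensor factors, and a weight vector in a symmetric power is a monomial. Since $R$ is connected, it stabilizes the line of each factor of $y$. The linear form with kernel $\fn_{B_0}V$, evaluated on $y$, is the product of the corresponding forms evaluated on the factors. All weights of a standard representation of type $A$ are extremal. It therefore suffices to treat a non-extremal weight vector $v$ spanning an $R$-stable line in the $\SO_{2m+1}$-module $V'=\C^{2m+1}$ or in the $\Symp_6$-module $V'=\Lambda^3_0\C^6$.

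Suppose that such a $v$ is not visible. Then the closed condition $v\in\fn_{B_0}V'$ holds on an irreducible component of $Y_P$. Let $B'\supseteq R$ be a Borel subgroup of $L$. We have $Z_{B'}(\bar x)\subseteq Z_{B'}(x_s)=R$, so this condition is preserved by $Z_{B'}(\bar x)$. By Proposition~\ref{prop:dimension}, it holds on all components, and hence on all of $Y_\bb(\bar x)$. In particular, it holds on the nonempty subset $\Yo_\bc(\bar x)$, where $\bc$ is a subword containing each letter of $\bb$ exactly once.

Take a point of $\Yo_\bc(\bar x)$ and project it to the relevant simple factor of $L$, where $\bar x$ acts as an element $g$ of $\SO_{2m+1}$ or $\Symp_6$. In the second case put $m=3$. Then $B_0$ gives an isotropic flag $F_1\subset\cdots\subset F_m$. Along the gallery, the $k$-dimensional member changes exactly once, from $F_k$ to $gF_k\ne F_k$. For $k<m$, the $(k+1)$-dimensional member at that moment is $F_k+gF_k$, and it is either $F_{k+1}$ or $gF_{k+1}$. By induction on $k$, we obtain
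\begin{equation}\label{eq:Krylov}
F_m=\langle z,gz,\ldots,g^{m-1}z\rangle,\qquad\dim(F_m+gF_m)=m+1,
\end{equation}
where $z$ spans $g^jF_1$ for some integer $j$.

\underline{Case $\SO_{2m+1}$:} The vector $v$ has weight zero, so it is not isotropic. As $R$ is connected, $gv=v$. We have $\fn_{B_0}V'=F_1^\perp$, so $F_1\subseteq v^\perp$. By \eqref{eq:Krylov}, the spaces $F_m$ and $gF_m$ are maximal isotropic subspaces of $v^\perp$ meeting in dimension $m-1$. They thus belong to different families. This is impossible, since $g\in\SO(v^\perp)$ preserves both families.

\underline{Case $\Symp_6$:} In a suitable symplectic basis, $v=e_1\wedge(e_2\wedge f_2-e_3\wedge f_3)$. Put $\pi=\sum_ie_i\wedge f_i$ and $A=\langle e_1,e_2,f_2\rangle$. The line $\C v$ determines $\C e_1$ as the kernel of $u\mapsto u\wedge v$. Hence it determines the pencil spanned by $v$ and $e_1\wedge\pi$, whose only decomposable members are $e_1\wedge e_i\wedge f_i$ $(i=2,3)$. Since $R$ is connected, $gA=A$.

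The hyperplane $\fn_{B_0}V'$ is the kernel of the wedge product with $\Lambda^3F_3$. As $\pi\wedge\Lambda^3F_3=0$ and $v+e_1\wedge\pi=2e_1\wedge e_2\wedge f_2$, our assumption says that $A\cap F_3\ne0$.

By \eqref{eq:Krylov}, the symplectic form satisfies $\omega(z,g^jz)=0$ for $|j|\le2$. Moreover $\omega(z,g^3z)\ne0$, since there is no isotropic subspace of dimension four. So the pairing between the isotropic triples $z,gz,g^2z$ and $g^3z,g^4z,g^5z$ is triangular and invertible. Hence $z$ is a cyclic vector for $g$. Its image in $\C^6/A$ is also cyclic, so $z,gz,g^2z$ are independent modulo $A$. This contradicts $A\cap F_3\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:divisor}$]
If $s$ is not $x$-admissible, then some $P$ corresponds to a non-admissible $\mu$. By \eqref{eq:K contains} and Lemma~\ref{lem:zP}(1), the space $K_s(B_\bullet)$ is nonzero on the whole nonempty open subset $Y_P$. If $s$ is $x$-admissible, then Lemmas~\ref{lem:zP}(2) and~\ref{lem:nonvanishing} show that $\fz_P\cap\fn_Q=0$ on a dense open subset of each $Y_P$. Since \eqref{eq:K contains} is generically an equality, the claim follows.
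\end{proof}

\section{Normality of regular Lusztig varieties}\label{sec:normality}

By Serre's criterion, a Cohen--Macaulay scheme of finite type over $\C$ is normal exactly when it is nonsingular in codimension one. We apply this first to the cells, then to their closures, and finally to Steinberg fibers.

\subsection{Exposed nodes}

We read words cyclically. If a letter $t$ occurs $m\ge1$ times, its occurrences cut the word into $m$ possibly empty segments, which we call the \textbf{$t$-gaps}. An \textbf{outer neighbor} of an arm $t_1,\ldots,t_k$ is a node outside the arm which is adjacent to $t_k$.

\begin{definition}
Let $\ba$ be a word of full support. A node $s$ is \textbf{exposed} in $\ba$ if there is an arm $s=t_1,\ldots,t_k$ such that $t_k$ occurs at least twice, and one $t_k$-gap contains all occurrences of all outer neighbors. We call such an arm a \textbf{witness}.
\end{definition}

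\begin{example}
In type $A_3$, the node $s_2$ is exposed in $(s_2,s_1,s_3,s_2)$. It is not exposed in $(s_2,s_1,s_2,s_3)$. In the latter word $s_1$ is exposed, with witness $s_1,s_2$, although it occurs only once.
\end{example}

\begin{lemma}\label{lem:invariance}
Equivalent words of full support have the same exposed nodes.
\end{lemma}

\begin{proof}
Rotations do not change the gaps. Let $t_1,\ldots,t_k$ be a witness, and put $t=t_k$. We show that $t_1$ is still exposed after a braid move. If the move does not involve $t$, then the set of letters in each $t$-gap is unchanged. If it commutes $t$ with another letter, then that letter is not an outer neighbor. In both cases the arm remains a witness. So assume that the move involves $t$ and a neighbor $t'$ of $t$.

\underline{Case $t'=t_{k-1}$:} The move is $t'tt'\leftrightarrow tt't$. It creates or removes a gap consisting of the letter $t'$, and it changes the other gaps only by copies of $t'$. So the arm remains a witness as long as $t$ still occurs at least twice. Otherwise $t$ now occurs once and $t'$ at least twice. Then $t_1,\ldots,t_{k-1}$ is a witness, since its only outer neighbor is $t$.

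\underline{Case $t'$ is an outer neighbor:} The word does not contain the block $t'tt'$, because these two copies of $t'$ would lie in different $t$-gaps. Hence the edge between $t$ and $t'$ is simple, and the move is $tt't\to t'tt'$. The gap containing all outer neighbors consists of the single letter $t'$. Since the word has full support, $t'$ is the only outer neighbor, and it occurs once. So $t_1,\ldots,t_k,t'$ is an arm. After the move there are exactly two $t'$-gaps, and one of them consists of the letter $t$ alone. Thus the longer arm is a witness.
\end{proof}

\begin{lemma}\label{lem:square}
A word with an exposed node is equivalent to a word beginning with two equal letters.
\end{lemma}

\begin{proof}
Let $s$ be exposed. The arms starting at $s$ are the initial segments of a longest one, $t_1,t_2,\ldots$. Give the letter $t_i$ weight $i$, give all other letters weight $0$, and choose an equivalent word of least total weight. Call a $t_i$-gap \emph{clean} if it is bounded by two distinct occurrences of $t_i$ and contains no neighbor of $t_i$ other than $t_{i-1}$. By Lemma~\ref{lem:invariance}, the chosen word has a witness starting at $s$, so it has a clean gap. Take a clean $t_i$-gap with $i$ minimal.

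If it contained $t_{i-1}$ at least twice, it would contain a clean $t_{i-1}$-gap. If it contained $t_{i-1}$ exactly once, then rotations and commutations would produce the block $t_it_{i-1}t_i$, and a braid move would lower the weight. So all letters in the gap commute with $t_i$, and we can bring its two bounding letters together.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $t_1,\ldots,t_k$ be an arm. If $t_k$ is $x$-admissible, then so is $t_1$.
\end{lemma}

\begin{proof}
We may assume that $k\ge2$ and $\Phi_x\ne\emptyset$. In type $A$, the node $t_1$ is an end node. The conjugates of its fundamental coweight are, up to sign, the coordinate vectors, and these are always admissible.

In the other types, $t_k$ is not an end node, since otherwise the arm would be the whole diagram. So its coefficient in the highest root is at least $2$. In types $C_n$ and $F_4$, the same holds for the highest short root \cite[Planches]{Bou68}. An admissible coweight takes only the values $0,\pm1$ on $\Phi_x$, and $W$ is transitive on the roots of each length. This excludes types $C$, $D$, $E$ and $F$, and type $G_2$ has no arm of length two. Thus $\Phi$ has type $B_n$, and $\Phi_x$ contains only short roots. Being closed, $\Phi_x$ consists of one pair of opposite roots. Finally $t_1=s_1$, and $\varpi_1^\vee$ takes only the values $0,\pm1$ on $\Phi$. Hence $t_1$ is admissible.
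\end{proof}

\subsection{Normality of the cells}

The next lemma is the reduction step of \cite[proof of Theorem~1.6]{DL76}, combined with Proposition~\ref{prop:divisor}.

\begin{lemma}\label{lem:reduction}
Let $(s,s,\bb)$ be a word of full support. Then $\Yo_{(s,s,\bb)}(x)$ is normal if and only if both of the following hold:
\begin{itemize}
\item[$(1)$] $\Yo_{(s,\bb)}(x)$ is normal;
\item[$(2)$] $s$ occurs in $\bb$, or $s$ is $x$-admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D\subseteq\Yo_{(s,s,\bb)}(x)$ be the closed subset where $B_0=B_2$. Forgetting $B_1$ gives a smooth surjection from $\{B_0\ne B_2\}\subseteq Z^\circ_{(s,s,\bb)}$ onto $Z^\circ_{(s,\bb)}$ which preserves the endpoints of a gallery. By base change, the complement of $D$ maps smoothly onto $\Yo_{(s,\bb)}(x)$. So this complement is normal if and only if (1) holds.

The set $D$ is an affine line bundle over $\Yo_\bb(x)$, so it has pure codimension one by Proposition~\ref{prop:dimension}. At a point of $D$ we have $P_1=P_2$, and the space in Proposition~\ref{prop:Jacobian} is $K_s(B_2,B_3,\ldots)$. By Proposition~\ref{prop:divisor}, the scheme $\Yo_{(s,s,\bb)}(x)$ is nonsingular at all generic points of $D$ if and only if (2) holds. Serre's criterion finishes the proof.
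\end{proof}

\begin{theorem}\label{thm:cells}
Let $\ba$ be a word of full support, not necessarily reduced. Then $\Yo_\ba(x)$ is normal if and only if every node exposed in $\ba$ is $x$-admissible.
\end{theorem}

\begin{proof}
We use induction on the length. Both conditions depend only on the equivalence class of $\ba$, so it suffices to treat the two alternatives of Lemma~\ref{lem:dichotomy}.

Suppose that $\ba$ is a reduced word for an elliptic element of minimal length. Then $\Yo_\ba(x)$ is nonsingular by Corollary~\ref{cor:smooth}. No node is exposed, since Lemma~\ref{lem:square} would produce a shorter conjugate.

Suppose that $\ba=(s,s,\bb)$, and put $\ba'=(s,\bb)$. A witness for $\ba'$ is a witness for $\ba$. Conversely, a witness for $\ba$ is a witness for $\ba'$, unless it ends at $s$ and $s$ does not occur in $\bb$. So if $s$ occurs in $\bb$, the two words have the same exposed nodes.

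If $s$ does not occur in $\bb$, then $s$ is exposed in $\ba$, and any node exposed in $\ba$ but not in $\ba'$ starts an arm ending at $s$. By Lemma~\ref{lem:monotone}, all nodes exposed in $\ba$ are admissible if and only if $s$ and all nodes exposed in $\ba'$ are admissible.

In both cases, the claim follows from Lemma~\ref{lem:reduction} and the induction hypothesis.
\end{proof}

\subsection{Normality of the closures}

\begin{lemma}\label{lem:weak}
Let $\ba$ be a reduced word for an element $w$ of full support. A node $s$ is weak if and only if it is exposed in $\ba$ or satisfies condition \textup{(a)} of Definition~$\ref{def:weak}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariance}, the choice of reduced word does not matter.

Suppose that $s$ has a witness of length one. Since $\ba$ is reduced, a neighbor of $s$ occurs between any two occurrences of $s$ in the linear word. So $s$ occurs exactly twice, and all of its neighbors lie between these occurrences. Thus $w=w_1sw_2sw_3$ with $w_i\in W_{S\setminus\{s\}}$, where $w_1$ and $w_3$ commute with $s$. Then $sws=w_1w_2w_3$, and (b) holds.

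Suppose that $s$ has a witness $J=\{t_1,\ldots,t_k\}$ with $k\ge2$. Cut $\ba$ at the two ends of a gap containing all outer neighbors, and let $w=w_1w_2w_3$ be the resulting factorization. Each of the three pieces omits $t_k$ or omits all outer neighbors. So $w_i=p_iq_i=q_ip_i$ with $p_i\in W_J$ and $q_i\in W_{S\setminus J}$. If the gap is the middle piece, then $p_2$ commutes with $W_{S\setminus J}$, and $w=(p_1p_2)(q_1q_2q_3)p_3$. If the gap consists of the two outer pieces, then $p_3$ commutes with $W_{S\setminus J}$, and $w=q_1(p_1p_2p_3)(q_2q_3)$. So (c) holds.

Conversely, assume (b), and put $v=sws$. Then $sv>v$, $vs>v$ and $svs\ne v$, so $\ell(w)=\ell(v)+2$. Hence $w$ has a reduced word in which $s$ occurs only as the first and last letter, and $s$ is exposed.

Finally, assume (c) for the arm $J=\{t_1,\ldots,t_k\}$. By the deletion property, $w$ has a reduced word which, read cyclically, consists of one segment of letters from $J$ and one segment of letters from $S\setminus J$. If some $t_i$ occurs at least twice, take the largest such $i$. Then $t_1,\ldots,t_i$ is a witness: for $i=k$ the outer neighbors lie in the second segment, and for $i<k$ the only outer neighbor $t_{i+1}$ occurs once. If each $t_i$ occurs once, then $t_1$ commutes with all letters except the single $t_2$. So it can be moved to one end of the word, and deleting it shows that (a) holds.
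\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
The variety $Y_w(x)$ is the union of the cells $\Yo_v(x)$ with $v\le w$, and $\Yo_v(x)$ has pure dimension $\ell(v)$ by Proposition~\ref{prop:dimension}. It is locally defined by $N$ equations in the Cohen--Macaulay variety $\overline{\cO}_w$. Hence it is Cohen--Macaulay of pure dimension $\ell(w)$. It is generically nonsingular by Corollary~\ref{cor:smooth}, so it is reduced. By Serre's criterion, it is normal if and only if $\Yo_w(x)$ is normal and $Y_w(x)$ is nonsingular at the generic points of $\Yo_v(x)$ for every $v$ covered by $w$.

Fix a reduced word $\ba$ for $w$. By Theorem~\ref{thm:cells}, the first condition says that all exposed nodes are admissible.

Let $v$ be covered by $w$. A reduced word for $v$ is obtained from $\ba$ by deleting a letter $s=a_j$. The Bott--Samelson map $Z_\ba\to\overline{\cO}_w$ is proper and birational with normal target, so it is an isomorphism outside a closed subset of $\overline{\cO}_w$ of codimension at least two. By $G$-equivariance, it is an isomorphism over $\cO_w\cup\cO_v$. Thus, along $\Yo_v(x)$, we may identify $Y_w(x)$ with $Y_\ba(x)$ along the set of galleries whose only repetition is $B_{j-1}=B_j$.

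Using \eqref{eq:rotation}, rotate $\ba$ to a word $(s,\bb)$ beginning with the deleted letter. The set in question becomes $\Yo_\bb(x)$, and the space in Proposition~\ref{prop:Jacobian} becomes \eqref{eq:K}. By Proposition~\ref{prop:divisor}, the variety $Y_w(x)$ is nonsingular at the generic points of $\Yo_v(x)$ if and only if $v\notin W_{S\setminus\{s\}}$ or $s$ is admissible. So the second condition says that all nodes satisfying (a) are admissible. The theorem now follows from Lemma~\ref{lem:weak}.
\end{proof}

\begin{remark}\label{rem:support}
Let $w\in W$ be arbitrary, and let $J$ be the set of letters of a reduced word for $w$. As in Section~\ref{subsec:parabolic}, the reduced variety underlying $Y_w(x)$ is a disjoint union indexed by the parabolic subgroups of type $J$ containing $x$. Each piece is the Lusztig variety of a regular element of the Levi quotient, for which $w$ has full support. It is a product over the simple factors of that group. So Theorem~\ref{thm:main} decides its normality as well.
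\end{remark}

\begin{proof}[Proof of Corollary~$\ref{cor:GL}$]
The system $\Phi_x$ has one component $A_{\lambda-1}$ for each Jordan block of size $\lambda\ge2$. The conjugates of $\varpi_i^\vee$ are the indicator vectors of the $i$-element subsets of $\{1,\ldots,n\}$. Such a vector fails to be admissible exactly when it takes the value $1$ on two orthogonal roots of $\Phi_x$. This never happens for $i=1$ or $i=n-1$. For $2\le i\le n-2$, it happens for some subset if and only if $\Phi_x$ contains two orthogonal roots, which is condition (1). These nodes start no arm of length two, so they are weak exactly when (a) or (b) holds.
\end{proof}

\begin{example}
We check that the criterion agrees with that of \cite{AI22}. Let $h$ be a Hessenberg function with $h(j)>j$ for $j<n$, and let $w$ be the longest permutation with $w(j)\le h(j)$ for all $j$. It avoids $312$, its length is $\sum_j(h(j)-j)$, and $Y_w(u)$ is the regular nilpotent Hessenberg variety of $h$.

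Let $2\le i\le n-2$. If $v=s_iws_i$ were in $\fS_i\times\fS_{n-i}$, then $w$ would contain the pattern $3412$ in the positions $v^{-1}(i)$, $i$, $i+1$, $v^{-1}(i+1)$. So (b) fails. The largest element of $\fS_i\times\fS_{n-i}$ below $w$ has length $\ell(w)-\sum_{j\le i}\max(h(j)-i,0)$. Hence $s_i$ is weak exactly when $h(i-1)=i$ and $h(i)=i+1$.
\end{example}

\subsection{Intersections with Steinberg fibers}

Let $G$ be simple and simply connected. By \cite[Theorems~6.11 and~8.1]{Ste65}, the variety $F$ is a scheme-theoretic fiber of the map $G\to\C^r$ given by the fundamental characters, and the regular elements of $F$ form the conjugacy class of $x$.

\begin{proof}[Proof of Theorem~$\ref{thm:Steinberg}$]
Put $F_w=F\cap\overline{BwB}$, and let $F_w'$ be its open subscheme of regular elements. The scheme $\{g\in G\mid g^{-1}xg\in\overline{BwB}\}$ maps smoothly onto $Y_w(x)$ and onto $F'_w$, with relative dimensions $N+r$ and $r$. Hence $F'_w$ is reduced of pure dimension $N+\ell(w)$, and it is normal if and only if $Y_w(x)$ is.

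For $v\le w$, let $I_v$ be the set of non-regular elements of $F\cap BvB$, and suppose that it is nonempty. Consider
\[
\Sigma_v=\{(g,B',B_0)\mid g\in F\text{ is not regular},\ g\in B'\in\cB,\ B_0\in\Yo_v(g)\}.
\]
A non-regular element lies in infinitely many Borel subgroups. Forgetting $B'$ therefore gives $\dim\Sigma_v\ge N+\dim I_v+1$.

Now fix $B'$ instead. The set $F\cap B'$ is a finite union of cosets $tU'$, where $t$ is semisimple and $U'$ is the unipotent radical of $B'$. Each coset contains a regular element, namely the product of $t$ with a regular unipotent element of $Z_G(t)^\circ$ lying in $U'$. So Proposition~\ref{prop:dimension}(3) gives $\dim\Sigma_v\le2N+\ell(v)$, with strict inequality for $v=w$. We conclude that
\[
\dim I_v\le N+\ell(w)-2\qquad\text{for all }v\le w.
\]

Thus $F_w$ has dimension $N+\ell(w)$. It is defined by $r$ equations in the Cohen--Macaulay variety $\overline{BwB}$ of dimension $N+r+\ell(w)$, so it is Cohen--Macaulay and pure-dimensional. The complement of $F'_w$ has codimension at least two. Hence $F_w$ is reduced, and it is normal if and only if $F'_w$ is. Now apply Theorem~\ref{thm:main}.
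\end{proof}

\section{Future directions and open problems}

Theorem~\ref{thm:cells} decides when a Lusztig cell is singular in codimension one. Proposition~\ref{prop:Jacobian} applies at every point, but we do not have a combinatorial description of the singularities of higher codimension.

\begin{openproblem}
For a regular unipotent element $u$, classify the $w\in W$ for which $\Yo_w(u)$ is nonsingular.
\end{openproblem}

The combinatorics of exposed nodes does not depend on the ground field, whereas the computation in Section~\ref{sec:divisors} uses characteristic zero.

\begin{openproblem}
Find the analogue of Definition~$\ref{def:admissible}$ in positive characteristic, including the bad primes.
\end{openproblem}

\end{document}
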